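# Matchings, residues and the categorification of quasi-split iquantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Brundan, Wang and Webster that 2-iquantum groups categorify quasi-split iquantum groups. It uses an explicit representation in which cups act by shuffle products and caps act by residues. This establishes non-degeneracy for all admissible parameters, as they conjectured, so their theorem holds unconditionally.

## 1. Introduction

Khovanov and Lauda [KL10] and Rouquier [Rou08] lifted modified quantum groups to graded 2-categories. Brundan, Wang and Webster [BWW25] extended this to quasi-split iquantum groups by introducing the *2-iquantum groups* $\mathfrak U^\imath$. Their main theorem [BWW25, Th. 6.18] identifies the Grothendieck ring of $\mathfrak U^\imath$ with $\dot{\mathrm U}^\imath_{\mathbb Z}$, provided that $\mathfrak U^\imath$ is *non-degenerate*, meaning that the obvious spanning sets of diagrams are bases. They prove non-degeneracy for symmetric Cartan matrices with geometric parameters, and conjecture it in general [BWW25, Th. 5.10, Conj. 5.11].

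Their proof of non-degeneracy uses a 2-functor to a localized 2-quantum group, whose construction takes three appendices. It also needs the non-degeneracy of 2-quantum groups [Web26], which rests on the cyclotomic categorification theorem [KK12]. To find the Grothendieck ring, they categorify the iSerre relations and compare bilinear forms. More recently, Barbier and Schelstraete [BS26] reproved the basis theorem for the nil-Brauer category [BWW24] by rewriting methods, leaving general 2-iquantum groups open.

We prove both steps directly.

- **Theorem 4.4.** $\mathfrak U^\imath$ is non-degenerate for every symmetrizable Cartan matrix and every admissible choice of parameters.
- **Theorem 5.5.** The Grothendieck ring of $\mathfrak U^\imath$ is $\dot{\mathrm U}^\imath_{\mathbb Z}$, and standard modules give the standardized orthodox basis.

For the first theorem, we let $\mathfrak U^\imath$ act on tuples of functions indexed by matchings. The one substantial check is that two distant caps commute. This is a residue calculation in which the two bubble relations cancel the two possible poles. The quadratic and braid relations then follow by considering supports. For the second theorem, counting cup diagrams gives a character map that embeds the Grothendieck group into Lusztig's algebra $\mathbf f$, extended to Laurent series. No iSerre relation needs to be categorified, and no bilinear form is used.

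Theorem 4.4 needs only the usual straightening of diagrams and the polynomial representation of quiver Hecke algebras. Theorem 5.5 uses three further results, all of which are also inputs to [BWW25]:

- the presentation of $\dot{\mathrm U}^\imath$ from [CLW21];
- the categorification of $\mathbf f$ from [KL09, KL11];
- if $\tau$ has a fixed point, a rank one decomposition from [BWW23].

Several ideas are borrowed. Our formulas are modeled on the actions on Grassmannians in [Lau10, KL10] and on isotropic Grassmannians in [BBE24], on shuffle algebras [FO97], and on the residue construction of Hecke algebras [GKV97]. That the braid relation is determined up to torsion by the others was observed in [BWW25, Th. 3.9]. The map $\tilde\jmath$ and the triangular basis in Section 5 come from [BWW25], building on [BWW23, Bru23].

*Conventions.* The ground ring $\Bbbk$ is commutative and $\mathbb N$-graded, with $2$ invertible if some $a_{i,\tau i}\ne0$. We write $q$ also for the upward grading shift. The symbol $\operatorname{res}$ denotes the coefficient of $u^{-1}$ in an expansion at $u=\infty$, and $\operatorname{Res}_{u=y}$ denotes the residue at $y$.

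## 2. Reminders about 2-iquantum groups

### 2.1. The iquantum group

Fix a symmetrizable Cartan matrix $(a_{ij})_{i,j\in I}$ with symmetrizers $d_i$, and put $q_i=q^{d_i}$. Fix a root datum with weight lattice $X$ and linearly independent coroots $h_i$, and an involution $\tau$ of these data. Let $X^\imath=X/\operatorname{im}(1+\tau)$. For $\lambda\in X^\imath$ with pre-image $\hat\lambda$, put $\lambda_i=(h_i-h_{\tau i})(\hat\lambda)$. Choose integers $\varsigma_i$ with $\varsigma_i+\varsigma_{\tau i}=-a_{i,\tau i}$, and $\varsigma_i\ge0$ if $i\neq\tau i$.

The modified iquantum group $\dot{\mathrm U}^\imath$ is generated by the elements $b_i1_\lambda=1_{\lambda-\alpha_i}b_i$, where $b_i=f_i+q_i^{\varsigma_i}e_{\tau i}k_i^{-1}$. Its integral form $\dot{\mathrm U}^\imath_{\mathbb Z}$ is generated by the elements $b_i^{(n)}1_\lambda$. These are ordinary divided powers if $i\ne\tau i$. If $i=\tau i$, they are defined by $b_i^{(0)}=1$ and
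$$b_ib_i^{(n)}1_\lambda=[n+1]_{q_i}b_i^{(n+1)}1_\lambda+\delta_{n\equiv h_i(\hat\lambda)\ (\mathrm{mod}\ 2)}\,[n]_{q_i}b_i^{(n-1)}1_\lambda. \tag{2.1}$$

We need two consequences of the presentation in [CLW21, Th. 3.1]. The $b_i$ satisfy the quantum Serre relations modulo shorter monomials, and there is a bar involution fixing every $b_i1_\lambda$.

### 2.2. The 2-iquantum group

The parameters of [BWW25, §3.2] give homogeneous polynomials $Q_{ij}(x,y)=Q_{ji}(y,x)$, denoted there by $Q^\imath_{i,j}$, and units $r_{ij}$ and $\zeta_i(\lambda)$. We use only the following properties.

- $Q_{ii}=0$. For $i\ne j$, the leading coefficient of $Q_{ij}$ in $x$ is a unit. For $i\neq\tau i$, so is that of $Q_{i,\tau i}(x,-x)$.
- $r_{ij}=1$ if $j\in\{i,\tau i\}$, and
$$Q_{\tau i,\tau j}(x,y)=r_{ij}r_{ji}r_{i,\tau j}r_{j,\tau i}\,Q_{ij}(-x,-y). \tag{2.2}$$
- The leading terms prescribed in (2.5) below are consistent with the identities in (2.5) and (2.6). If $i=\tau i$, then $\zeta_i(\lambda)=-\frac12(-1)^{h_i(\hat\lambda)}$.

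A *point* is a pair $p=(i,x)$ consisting of a color and a value, and we put $\bar p=(\tau i,-x)$. For $p=(i,x)$ and $p'=(j,y)$, let
$$\eta(p,p')=\begin{cases}Q_{ij}(x,y)&i\ne j\\-(x-y)^{-2}&i=j,\end{cases}\qquad \rho(p,p')=r_{ij}\,\eta(p,p').$$
Two applications of (2.2) give
$$\rho(p,p')\rho(p,\bar p')=\rho(\bar p,p')\rho(\bar p,\bar p'). \tag{2.3}$$

We now transcribe [BWW25, Def. 3.5] into operator notation. The objects of $\mathfrak U^\imath$ are the elements of $X^\imath$. Its 1-morphisms are the words $B_{\mathbf i}\mathbb 1_\lambda=B_{i_1}\cdots B_{i_n}\mathbb 1_\lambda$. Strings are numbered from the left, and the generating 2-morphisms are as follows.

- The dot $x_a$ and the crossing $T_a$, of degrees $2d_{i_a}$ and $-d_{i_a}a_{i_a,i_{a+1}}$.
- The cup $\cup_a$ and cap $\cap_a$ on strings $a,a+1$ of colors $\tau i,i$. Their degree is $d_i(1+\varsigma_i-\mu_i)$, where $\mu$ labels the outer region.
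- In each region, the coefficients of a bubble series $O(p)=O_i(u)$, where $p=(i,u)$. This is $\zeta_i(\mu)$ times the series used in [BWW25]. Its polynomial part consists of the fake bubbles.

The first group of relations is
$$\cap_1x_2^m\cup_1=\operatorname{res}u^m\big(O_i(u)+\delta_{i,\tau i}/2u\big)\quad(\text{right leg of color }i), \tag{2.4}$$
$$O_i(u)=\zeta_i(\mu)u^{\varsigma_i-\mu_i}+\text{lower terms},\qquad O(p)O(\bar p)=\eta(p,\bar p), \tag{2.5}$$
$$O^{\rm left}(p)\,\rho(p,p')=O^{\rm right}(p)\,\rho(\bar p,p')\quad(\text{across a string with point }p'), \tag{2.6}$$
$$\cap_2\cup_1=1=\cap_1\cup_2,\qquad (x_1+x_2)\cup_1=0=\cap_1(x_1+x_2), \tag{2.7}$$
$$T_1\cup_2=r_{ij}^{-1}T_2\cup_1\ \ (\text{top colors }i,j,\tau i),\qquad \cap_1T_2=r_{ij}^{-1}\cap_2T_1\ \ (\text{bottom colors }\tau i,j,i). \tag{2.8}$$

For the rest, let the bottom colors be $i,j,k$. Let $U_a$ be the cup-cap $\cup_a\cap_a$ that exchanges the two colors, and put $E_a=\delta_{i_a,i_{a+1}}-U_a$. Put
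$$\Theta_a=O_{i_a}(u)\,\frac1{u-x_a}\cup_a\cap_a\frac1{u-x_a},$$
where now the colors are preserved and the bubble lies in the outer region. Both $U_a$ and $\Theta_a$ are zero unless $i_{a+1}=\tau i_a$. The relations are
$$T_1x_1-x_2T_1=E_1=x_1T_1-T_1x_2, \tag{2.9}$$
$$\cap_2T_1\cup_2=\operatorname{res}\frac{O^{\rm right}_{\tau i}(u)}{u+x_1}, \tag{2.10}$$
$$T_1^2=Q_{ij}(x_1,x_2)+\operatorname{res}\Theta_1, \tag{2.11}$$
$$\begin{aligned}T_1T_2T_1-T_2T_1T_2={}&\delta_{ik}\langle Q_{ij}\rangle+\delta_{i,\tau j}\delta_{j,\tau k}\operatorname{res}\Big(\frac{\Theta_1}{u-x_3}-\frac{\Theta_2}{u+x_1}\Big)\\&-\delta_{j,\tau k}\,r_{ki}^{-1}\langle Q_{ji}\rangle V-\delta_{i,\tau j}\,r_{jk}\langle Q_{jk}\rangle V'.\end{aligned} \tag{2.12}$$
Here $V=\cup_1\cap_2$ and $V'=\cup_2\cap_1$, with both middle points of color $j$, and $\langle Q\rangle=\frac{Q(x,y)-Q(z,y)}{x-z}$. In the first term, $(x,y,z)=(x_1,x_2,x_3)$. On $V$ and $V'$, the variables $x,z$ are the dots at the two middle points, and $y$ is the dot on the propagating string.

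### 2.3. The spanning set

Fix $\lambda$. Let $\Gamma$ be the commutative algebra generated by the coefficients of the series $O_i(u)$, subject to (2.5) with $\mu=\lambda$. It is the polynomial algebra $\mathrm R^\imath$ of [BWW25]. Indeed, if $i\neq\tau i$ then $O_i$ determines $O_{\tau i}$, and if $i=\tau i$ then the odd coefficients of $uO_i(u)$ determine the even ones. It acts in the rightmost region.

A diagram is *reduced* if it has no closed strings, no self-crossings, and no two strings crossing twice. For each matching of the boundary points, choose a reduced diagram and one position for dots on each string. The resulting dotted diagrams span $\operatorname{Hom}(B_{\mathbf j}\mathbb 1_\lambda,B_{\mathbf i}\mathbb 1_\lambda)$ over $\Gamma$.

This is the usual induction on crossings [KL10, §3.2.3]. Modulo diagrams with fewer crossings, dots slide, isotopies and braid moves hold up to units, and curls and bigons vanish. Free circles are moved to the right by (2.6). The same argument shows that different choices give spanning sets related by a triangular matrix with units on the diagonal. We call $\mathfrak U^\imath$ *non-degenerate* if these sets are $\Gamma$-bases.

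## 3. A representation on matchings

### 3.1. Roots and weights

A word $\mathbf i$ of length $n$ has points $p_a=(i_a,x_a)$ and gaps $0,\dots,n$, where gap $g$ follows $p_g$. A *matching* $D$ partitions the points into *arcs* $\{a,b\}$ with $i_a=\tau i_b$. Put
$$A_D=\Gamma[x_1,\dots,x_n]\big/\big(x_a+x_b:\{a,b\}\in D\big).$$
Thus an arc joins some $p$ to $\bar p$. For $a\neq b$, the following are non-zero-divisors in $A_D$:

- $x_a+x_b$, if $\{a,b\}\notin D$;
- $x_a-x_b$, if $i_a=i_b$;
- $\eta(p_a,p_b)$, if $i_a\ne i_b$.

We compute in the total ring of fractions of $A_D$.

The *root* of an arc at gap $g$ is the first of its ends met when walking left from $g$, cyclically. Let $S_g=S_g(D)$ be the multiset of roots. Then
$$S_{b-1}=S_b-p_b+\bar p_b. \tag{3.1}$$

Order $I$ so that the $\tau$-orbits are intervals. For $p=(i,x)$ and $p'=(j,y)$, put
$$\kappa(p,p')=\begin{cases}Q_{ij}(x,y)&i<j\\(y-x)^{-1}&i=j\\1&i>j.\end{cases}$$
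Then $\kappa(p,p')\kappa(p',p)=\eta(p,p')$. Within an orbit, we also have $\kappa(\bar p,\bar p')=\kappa(p',p)$.

Write $\sim$, $\prec$ and $\succ$ to compare the orbits of two points. For $p=(i,u)$, define
$$c_g(p)=\prod_{\substack{p'\in S_g\\p'\sim p}}\kappa(\bar p,p')^{-1}\prod_{\substack{b>g\\p_b\succ p}}\rho(\bar p,p_b)\prod_{\substack{b\le g\\p_b\prec p}}r_{\tau i,i_b}^{-1}\eta(p,p_b),\qquad O^g(p)=O(p)\prod_{b>g}\frac{\rho(\bar p,p_b)}{\rho(p,p_b)}.$$
The weight $c_g(p)$ will be the effect of a cup. It has three properties.

**(C1)** $c_{b-1}(p)/c_b(p)=r_{\tau i,i_b}\,\kappa(\bar p,p_b)/\kappa(p_b,p)$.

This is immediate from (3.1) and the definitions.

**(C2)** Insert two pairs $(\bar p,p)$ and $(\bar p',p')$ of adjacent points, and add roots $\sigma\in\{p,\bar p\}$ and $\sigma'\in\{p',\bar p'\}$. Then the second pair contributes the same factor to $c(\sigma)$ as the first contributes to $c(\sigma')$.

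If $p\sim p'$, the factor is $\kappa(\bar\sigma,\sigma')^{-1}$. If $p\prec p'$, it is $1$ when $p$ is to the right of $p'$. Otherwise it is the expression (2.3), by (2.2).

**(C3)** $O^g(p)\,c_g(\bar p)/c_g(p)$ is independent of $g$.

This follows from (C1).

### 3.2. The modules

A superscript $\circ$ means that $\kappa$ and $\eta$ are replaced by $1$ on pairs of equal color. So
$$c_g(p)=c_g^\circ(p)\prod_{(\tau i,y)\in S_g}(u+y).$$
Both (C1) and (C2) hold for $c^\circ$ and $\kappa^\circ$. We write $c_g^\circ(p,\gamma)$ for the contribution of an arc $\gamma$ to $c^\circ_g(p)$.

Given two arcs $\gamma,\gamma'$, define $G(\gamma,\gamma')$ by the following *dragging rule*.

1. Create $\gamma'$ as an adjacent pair $(\bar p',p')$ at the position of its left end, with weight $c^\circ(p',\gamma)$.
2. Drag $p'$ to the right into position. Multiply by $\kappa^\circ(p_b,p')$ on passing an end $p_b$ of $\gamma$.
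3. If this is the second end of $\gamma$ to be passed, also divide by $\eta^\circ(p_b,p')$.

By (C1) and (C2), the result is symmetric in $\gamma,\gamma'$ up to a unit of $\Bbbk$; we ignore such units in this notation. Within an orbit, $G=1$ for crossing arcs. For non-crossing arcs in one orbit, $G=\kappa^\circ(p',p)^{-1}$, where $p,p'$ are consecutive ends lying on different arcs.

Let $G_D$ be the product of $G(\gamma,\gamma')$ over all unordered pairs of arcs of $D$. Let $\Pi=\prod_{i_a\neq i_b}\eta(p_a,p_b)$.

**Definition 3.1.** Let $M_{\mathbf i}$ consist of the tuples $F=(F_D)$, indexed by matchings, with the following properties.

**(a)** $F_D=\tilde F(x;S_g(D))$, where $\tilde F(x;S)$ is a polynomial over $\Gamma$ divided by a power of $\Pi$. The polynomial is symmetric in the roots of each color, and may depend on the number of roots of each color.

**(b)** $F_D\in G_DA_D$.

By (3.1), condition (a) does not depend on $g$. We call $\tilde F$ a *lift* of $F$. Three remarks help in checking the conditions.

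**(I)** The tuples satisfying (a) form a ring, over which $\prod_DA_D[\Pi^{-1}]$ is finite. So such a tuple is invertible in this ring as soon as its components are invertible in the rings $A_D[\Pi^{-1}]$.

**(II)** Given (a), it suffices to check (b) after inverting the differences $x_a-x_b$ with $i_a=i_b$. This is because every factor of $\Pi$ is a non-zero-divisor modulo each such difference.

**(III)** Sums over shuffles preserve (a). Consider $\sum_Y f/\prod(y'-y)$, where $Y\subseteq S$ has a given number of roots of each color, and the product is over $y\in Y$ and $y'\in S-Y$ of equal color. If $f$ is a polynomial symmetric in $Y$ and in $S-Y$, the sum is a symmetric polynomial in $S$. By (I), we may also allow $f$ to have denominators that are products of $Q$'s evaluated at ends of arcs.

Dots act on $M_{\mathbf i}$ by multiplication. Bubbles in gap $g$ act by the coefficients of $O^g$. Then (2.5) and (2.6) hold.

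### 3.3. Cups

Let $F\in M_{\mathbf i}$, and let $F'\in M_{\mathbf j}$ where $\mathbf j$ has length $2k$. Insert $\mathbf j$ into gap $g$ of $\mathbf i$. Define
$$(F*F')_{D\sqcup D'}=F_D\,F'_{D'}\prod_{p}c_g(p),$$
where $p$ runs over the right ends of the arcs of $D'$. On a matching that joins a new point to an old one, $F*F'$ is zero. The *cup* is insertion of the constant function $1$ on two points.

**Lemma 3.2.** *The tuple $F*F'$ satisfies (a) and (b).*

*Proof.* Condition (b) is clear. For (a), let $S$ be the roots at the gap to the right of the new points. We claim that
$$F*F'=\sum_{S=S'+Y,\ |Y|=k}\tilde F(x;S')\,\tilde F'(x;Y)\prod_{p\in Y}c^\circ_g(p)\cdot\frac{\prod_{b\text{ new},\,y'\in S'}(y'-x_b)}{\prod_{y\in Y,\,y'\in S'}(y'-y)}.$$
Here $c^\circ_g$ is computed from $S'$ and the old points, and the last two products are over pairs of equal color.

A term vanishes unless $Y$ contains the root of every arc meeting the new points. There are at least $k$ such arcs, with equality exactly when the new points are matched among themselves. In that case the surviving term is the required one. Now apply (III). ∎

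### 3.4. Caps

Insert a pair $(\bar p,p)$, with $p=(i,u)$, into gap $g$ of $\mathbf i$. Let $F$ belong to the module for the longer word. For a matching $D$ of $\mathbf i$, with $S=S_g(D)$, put
$$\omega_\sigma=\frac{\tilde F(x,-u,u;\,S+\sigma)}{c_g(\sigma)}\qquad(\sigma=p,\bar p).$$
Let $Z$ be the set of values $x_b$ with $i_b=i$, together with $0$ if $i=\tau i$. Define the *cap* by
$$(\cap F)_D=\operatorname{res}\,O^g(p)\,\omega_p-\sum_{y\in Z}\operatorname{Res}_{u=y}\kappa(p,\bar p)\,\omega_{\bar p}. \tag{3.2}$$

This is independent of the lift, since each term has a direct meaning.

- The first term uses the component of $F$ on the *loop matching*, in which the two new points are joined.
- The poles in the sum are simple. They lie at the roots of color $i$, and at $0$ if $i=\tau i$.
- The residue at the root of an arc $\gamma$ uses the matching $D_\gamma$ obtained by *cutting* $\gamma$. That is, the root of $\gamma$ is joined to the new $\bar p$, and its other end is joined to the new $p$.
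- The residue at $0$ contributes $\frac12\omega_p|_{u=0}$.

The next lemma says that no poles are created along the zeros of the $Q$'s.

**Lemma 3.3.**

1. *If $p$ is set equal to the root of $\gamma$, then $G_{D_\gamma}\,\kappa^\circ(p,\bar p)/c_g^\circ(\bar p)\in G_DA_D$.*
2. *Insert $(\bar p,p)$ at gap $g$ and $(p,\bar p)$ to its right at gap $g'$. Let $D^\times$ extend $D$ by joining these four points in two crossing arcs. Then $G_{D^\times}/\big(c^\circ_g(\bar p)c^\circ_{g'}(p)\big)\in G_DA_D[u]$.*

*Proof.* (1) Let $\gamma_1,\gamma_2$ be the two halves of $\gamma$. We have $G(\gamma_1,\gamma_2)=\kappa^\circ(p,\bar p)^{-1}$ and $c_g^\circ(\bar p,\gamma)=1$. So it suffices to show, for each other arc $\gamma'$, that
$$\frac{G(\gamma_1,\gamma')\,G(\gamma_2,\gamma')}{G(\gamma,\gamma')\,c^\circ_g(\bar p,\gamma')}$$
is a polynomial.

Apply the dragging rule to $\gamma'$. The quotient starts at $1$, by (C2). By (C1), it is multiplied by $\eta^\circ(\bar p,p')$ when $p'$ passes the new pair. When $p'$ passes the second end $p_b$ of $\gamma_1$ or $\gamma_2$, it is divided by $\eta^\circ(p_b,p')$. For the second end of $\gamma$, it is multiplied by $\eta^\circ(p_b,p')$.

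In cyclic order, the items that can be passed are $p$, $(\bar p,p)$ and $\bar p$. Running through the possible intervals, the final value is

- $\eta^\circ(\bar p,p')$, if only the new pair is passed;
- $\eta^\circ(p,p')$, if only the two ends of $\gamma$ are passed;
- $1$ otherwise.

(2) The two new arcs contribute $1$ to $G_{D^\times}$. The same calculation gives $\eta^\circ(\bar p,p')$ or $\eta^\circ(p,p')$ if exactly one pair is passed, and $1$ otherwise. ∎

**Lemma 3.4.** *The tuple $\cap F$ belongs to $M_{\mathbf i}$.*

*Proof.* Condition (b) on the loop matching says that
$$\omega_p\in G_DA_D[u]\Big/\prod_{(\tau i,y)\in S}(u+y). \tag{3.3}$$
Together with Lemma 3.3(1) and (II), this reduces us to proving (a).

The new factors of $\Pi$, and the numerator and denominator of $c_g(p)$, are polynomials in $u$ with unit leading coefficients. So the coefficients of $\omega_p$ at infinity satisfy (a). If $i\ne\tau i$, the finite sum in (3.2) satisfies (a) by (III).

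If $i=\tau i$, apply the residue theorem to $\omega_p(-u)/2u$, using (3.3). It turns the second term of (3.2), with its sign, into
$$\operatorname{res}\frac{\omega_p(-u)}{2u}+\sum_{(i,y)\in S}\operatorname{Res}_{u=y}\frac{\tilde F(x,-u,u;S+\bar p)-\tilde F(x,u,-u;S+\bar p)}{2u\,c_g(\bar p)}.$$
The numerator is divisible by $2u$, so (III) applies again. ∎

### 3.5. The interchange law

**Lemma 3.5.** *Caps on disjoint pairs of points commute.*

*Proof.* Let the pairs be $(\bar p,p)$ at gap $g$ and $(\bar p',p')$ at gap $g'$, where $p=(i,u)$ and $p'=(j,v)$. Put $w_p=O^g(p)$ and $w_{\bar p}=-\kappa(p,\bar p)$, and define $w_{p'},w_{\bar p'}$ similarly. By (2.3) and (C2), both composites are sums of iterated residues of the same four functions
$$\omega_{\sigma\sigma'}=\tilde F(x,-u,u,-v,v;\,S_g+\sigma+\sigma')\,\frac{w_\sigma w_{\sigma'}\,\ell_{\sigma\sigma'}}{c_g(\sigma)\,c_{g'}(\sigma')}.$$
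Here $\ell_{\sigma\sigma'}^{-1}$ is the factor in (C2).

For an unbarred point we take the residue at infinity. For a barred point we sum residues over the corresponding set $Z$. The inner sum also includes the pole of $\ell_{\sigma\sigma'}$ at $\sigma'=\bar\sigma$, if there is one. Written in this way, the inner sum commutes with specializing the outer variable.

The zeros of the $Q$'s do not obstruct exchanging the two residues. On the matching with two loops, (b) shows that $\tilde F\ell/(c_gc_{g'})$ is a polynomial divided by linear factors $u+y$ and $v+y$, and by $u+v$ if $j=\tau i$. This deals with $\omega_{pp'}$ and with the residue at $u=v=0$. In every other term, one variable is given a finite value. The factors of $\Pi$ then stay invertible, either at the value of the other variable or in its expansion at infinity.

So the two orders differ only through the pole of $\ell_{\sigma\sigma'}$. The two expansions of $1/(u\pm v)$ differ by a delta function. Hence the difference is found by taking the residue in $u$ at this pole, and then a residue in $v$. The latter is the sum over $Z$ if both points are barred, and is the residue at infinity otherwise. There are two possible poles.

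*The pole $p'=p$.* It occurs in $\omega_{p\bar p'}$ and $\omega_{\bar pp'}$, where $\ell$ equals $1/(u-v)$ and $1/(v-u)$, respectively. The sum of the two residues is
$$-\kappa(p,\bar p)\,\tilde F(\dots;S_g+p+\bar p)\left(\frac{O^g(p)}{c_g(p)c_{g'}(\bar p)}-\frac{O^{g'}(p)}{c_g(\bar p)c_{g'}(p)}\right).$$
This vanishes by (C3).

*The pole $p'=\bar p$.* It occurs in $\omega_{pp'}$ and $\omega_{\bar p\bar p'}$, where $\ell=\pm1/(u+v)$. By (C3) and $O^{g'}(p)O^{g'}(\bar p)=\eta(p,\bar p)$, the two residues are $\epsilon$ and $-\epsilon$, where
$$\epsilon=\frac{F_{D^\times}\,\eta(p,\bar p)}{c_g(\bar p)\,c_{g'}(p)}.$$
By (b) and Lemma 3.3(2), $\epsilon$ is a rational function with all its poles in $Z$. So its residue at infinity equals the sum of its residues over $Z$, and the two contributions cancel. ∎

**Lemma 3.6.** *Dots, bubbles, insertions and caps satisfy the interchange law. A cap on two inserted points may be computed inside $F'$, using $O^g$ in place of $O$. The relations (2.4) and (2.7) hold.*

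*Proof.* Dots commute with distant operators by construction, and bubbles do so by (2.3). Two insertions commute by (C2).

Consider a cap applied to two old points of $F*F'$. Cutting a new arc gives a matching on which $F*F'$ vanishes. In the remaining terms, the extra factors in the insertion and in the cap cancel, by (C2). For a cap on two new points, cutting an old arc contributes zero, and the old part of $c(\sigma)$ cancels the extra insertion factor. Taking $F'=x_2^m$ gives (2.4).

The dot relations in (2.7) are clear. In a zigzag on the point $p_b$, the only nonzero term of (3.2) cuts the arc through $p_b$. By (C1), the two zigzags therefore multiply $F$ by
$$-\operatorname{Res}_{u=x_b}\frac{\kappa(p,\bar p)\,\kappa(p,p_b)}{\kappa(p_b,\bar p)}\qquad\text{and}\qquad-\operatorname{Res}_{u=-x_b}\frac{\kappa(p,\bar p)\,\kappa(p_b,\bar p)}{\kappa(p,p_b)},$$
where $p$ has color $i_b$ and $\tau i_b$, respectively. Both equal $1$. ∎

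## 4. Non-degeneracy

### 4.1. Crossings

Let $s_a$ exchange the points $a$ and $a+1$. Put
$$\psi_a=\kappa(p_a,p_{a+1})\,s_a+\frac{\delta_{i_a,i_{a+1}}}{x_a-x_{a+1}}.$$
These are the formulas of the polynomial representation of the quiver Hecke algebra [KL09, Rou08]. So, on matchings in which no two of the points involved are joined, they satisfy (2.11) and (2.12) with all cup-cap terms deleted.

On four points, let $\mathsf N$ and $\mathsf P$ be the results of applying two nested cups and two side-by-side cups to $1$. For the word $(i,j,\tau i,\tau j)$, define
$$\mathsf X=\begin{cases}1&\text{if }j\in\{i,\tau i\}\\ \psi_1\mathsf N&\text{otherwise.}\end{cases}$$
In the second case there is only one matching, and $\mathsf X$ is its factor $G$. In the first case every $G_D$ is $1$. So $\mathsf X$ satisfies (a) and (b).

Within an orbit, $\mathsf N=\kappa(p_2,p_1)^{-1}$ and $\mathsf P=\kappa(p_3,p_2)^{-1}$ on their supports. It follows in all cases that $\mathsf X=\psi_1\mathsf N$ on matchings not joining $1$ to $2$, and that
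$$(x_1+x_3)\mathsf X=-(x_2+x_4)\mathsf X=\delta_{ij}\mathsf N-\delta_{i,\tau j}\mathsf P. \tag{4.1}$$

Define $T_aF=\cap_{a+2}\cap_{a+3}(F*\mathsf X)$, inserting at gap $a-1$. The same construction turns $\mathsf N$ into the identity and $\mathsf P$ into $U_a$. So (4.1) gives (2.9). Lemmas 3.5 and 3.6 give the interchange law for $T_a$, and the identity $T_1\mathsf N=\mathsf X$. Moreover,
$$(T_aF)_D=(\psi_aF)_D\qquad\text{if }\{a,a+1\}\notin D. \tag{4.2}$$
Indeed, the two caps then use only matchings that do not join $a$ to $a+1$. On these, $F*\mathsf X=\psi_a(F*\mathsf N)$. Also (3.2) commutes with $s_a$ there, since exchanging ends of different arcs does not alter the roots.

### 4.2. The remaining relations

**Lemma 4.1.** *The relations (2.8) and (2.10) hold.*

*Proof.* By (2.9), multiplying either $T_1\cup_2$ or $T_2\cup_1$ by $x_1+x_3$ gives $\delta_{j,i}\cup_2-\delta_{j,\tau i}\cup_1$. This vanishes unless $r_{ij}=1$. Hence $T_1\cup_2-r_{ij}^{-1}T_2\cup_1$ has image supported on matchings that join $1$ to $3$. It is zero there by (4.2) and (C1). The cap version follows by zigzags.

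For (2.10), it suffices by zigzags to compute $\cap_2T_1\mathsf N=\cap_2\mathsf X$ on the word $(i,i,\tau i,\tau i)$. Here $\mathsf X=1$ and $S=\{p_1\}$. The first term of (3.2) is $\operatorname{res}O^1_{\tau i}(u)/(u+x_1)$. The second involves $\kappa(p,\bar p)\kappa(p,p_1)$. This is a polynomial if $i\ne\tau i$, and is $1/\big(2u(u-x_1)\big)$ otherwise. In both cases its residues sum to zero. ∎

**Lemma 4.2.** *Let $\Omega$ be a linear combination of diagrams with $m$ top points. Suppose that, for all but at most one top point $a$, there is a bottom point $b$ with $x_a\Omega=\Omega x_b$ as operators. Suppose also that $\Omega F$ always vanishes on matchings in which no two of the $m$ points are joined. Then $\Omega$ acts as zero.*

*Proof.* First apply nested cups whose left legs are the inputs of $\Omega$, and then apply $\Omega$. Let $b^*$ be the right leg paired with $b$. The result is killed by $x_a+x_{b^*}$, so it is supported on matchings that join $a$ to $b^*$. In such matchings, no two of the $m$ points are joined. So the result is zero. Zigzags recover $\Omega$. ∎

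**Lemma 4.3.** *The relations (2.11) and (2.12) hold.*

*Proof.* Let $\Omega$ be the difference of the two sides. The second hypothesis of Lemma 4.2 holds by (4.2) and the quiver Hecke relations. We check the first.

Rotating (2.10) shows that $T_1\cup_1=f\cup_1$ and $\cap_1T_1=\cap_1f$, where $f=\operatorname{res}O_{i_1}(u)/(u-x_1)$. Hence
$$x_1T_1^2-T_1^2x_1=T_1U_1-U_1T_1=\operatorname{res}\,(x_1\Theta_1-\Theta_1x_1).$$
So $x_1\Omega=\Omega x_1$, and (2.11) follows.

Now let $L=T_1T_2T_1-T_2T_1T_2$. By (2.9) and then (2.8),
$$\begin{aligned}x_1L-Lx_3&=(T_1E_2T_1-T_2E_1T_2)+(E_1T_2T_1-T_2T_1E_2)\\&=\delta_{ik}(T_1^2-T_2^2)+\delta_{j,\tau k}\,r_{ki}^{-1}(T_2^2V-VT_1^2).\end{aligned}$$
Expand the squares using (2.11), and compare with the effect of $K\mapsto x_1K-Kx_3$ on the right side of (2.12).

- The terms involving $Q$ agree. On $V$, this operation is multiplication by minus the difference of the top and bottom middle dots, and on $V'$ it is zero.
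- The terms involving $\Theta$ agree. The operation sends $\Theta_1/(u-x_3)$ to $\Theta_1-V\Theta_1$, and sends $\Theta_2/(u+x_1)$ to $\Theta_2-\Theta_2V$.

Thus $x_1\Omega=\Omega x_3$. Reversing the order of all products gives
$$Lx_1-x_3L=\delta_{ik}(T_1^2-T_2^2)+\delta_{i,\tau j}\,r_{jk}(V'T_2^2-T_1^2V').$$
The same comparison yields $x_3\Omega=\Omega x_1$. So Lemma 4.2 applies. ∎

We have now shown that $B_{\mathbf i}\mathbb 1_\lambda\mapsto M_{\mathbf i}$ defines a functor on $\mathfrak U^\imath\mathbb 1_\lambda$.

### 4.3. The basis theorem

**Theorem 4.4.** *The 2-iquantum group $\mathfrak U^\imath$ is non-degenerate.*

*Proof.* Bending strings reduces us to $\operatorname{Hom}(\mathbb 1_\lambda,B_{\mathbf i}\mathbb 1_\lambda)$, with all dots at the top.

Each matching $D$ has a reduced diagram built from cups and crossings. To construct it inductively, take a shortest arc. Either it is a cup, or its right end can be uncrossed from the point on its left. Let $v_D\in M_{\mathbf i}$ be the result of applying this diagram to $1\in M_\varnothing=\Gamma$.

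We claim that $v_D$ vanishes on every $D'\ne D$ with at least as many crossings as $D$. Choose an arc $\{a,b\}$ of $D$ that is not in $D'$. By (2.9) and straightening, $(x_a+x_b)v_D$ is a combination of dotted vectors $v_{D''}$ with fewer crossings. These vanish on $D'$ by induction, and $x_a+x_b$ is a non-zero-divisor in $A_{D'}$. This proves the claim.

By the claim and (4.2), $(v_D)_D$ is a product of factors $c_g$ and $\kappa$, so it is a non-zero-divisor. Given a nontrivial linear relation between dotted diagrams, take a matching $D$ occurring in it with the most crossings. Apply the relation to $1$ and look at the $D$-component. The coefficient of $D$, which is a polynomial in one dot per arc, must vanish. This is a contradiction. ∎

## 5. Identification of the Grothendieck ring

From now on, $\Bbbk_0$ is a field. Let $\operatorname{Kar}(\mathfrak U^\imath_q)$ be obtained by adjoining grading shifts, restricting to 2-morphisms of degree zero, and adjoining sums and summands.

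Hom spaces are free over $\Gamma$, with graded ranks in $\mathbb N((q))$. So each degree zero endomorphism ring is finite-dimensional modulo the nilpotent ideal coming from $\Gamma_{>0}$. In particular, the Krull–Schmidt property holds.

### 5.1. The map to $\mathbf f$

Let $\mathbf f$ be Lusztig's algebra on generators $\theta_i$, with integral form $\mathbf f_{\mathbb Z}$. The *height* of a monomial is its length. Define
$${}_i\tilde R(\theta_{j_1}\cdots\theta_{j_n})=\frac1{1-q_i^2}\sum_{m:\,j_m=i}q_i^{-a_{ij_1}-\dots-a_{ij_{m-1}}}\,\theta_{j_1}\cdots\widehat{\theta_{j_m}}\cdots\theta_{j_n}.$$

**Lemma 5.1.** *There is a linear isomorphism $\tilde\jmath:\dot{\mathrm U}^\imath1_\lambda\to\mathbf f$ with $\tilde\jmath(1_\lambda)=1$ and*
$$\tilde\jmath(b_iz)=\theta_i\,\tilde\jmath(z)+q_i^{\mu_i-\varsigma_i-1}\,{}_{\tau i}\tilde R\big(\tilde\jmath(z)\big)\qquad(z\in1_\mu\dot{\mathrm U}^\imath1_\lambda). \tag{5.1}$$

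*Proof.* Identify the Verma module of highest weight $\hat\lambda$ with $\mathbf f$. Let ${}_iR$ be the conjugate of ${}_i\tilde R$ by the bar involution. By [Lus93, Prop. 3.1.6], $b_i$ acts on vectors of iweight $\mu$ as
$$\theta_i+q_i^{1+\varsigma_i-\mu_i}\,{}_{\tau i}R+q_i^{-(h_i+h_{\tau i})(\hat\lambda)}K_i,$$
where $K_i$ is independent of the pre-image $\hat\lambda$.

Let $\hat\lambda$ tend to infinity among the pre-images of $\lambda$. The last term tends to zero over $\mathbb Q((q^{-1}))$, so the first two terms define an action of $\dot{\mathrm U}^\imath$. Act on $1$, and conjugate by the two bar involutions, to obtain $\tilde\jmath$.

We have $\tilde\jmath(b_{\mathbf i}1_\lambda)=\theta_{\mathbf i}$ plus terms of smaller height. Since the $b_i$ satisfy the Serre relations modulo shorter monomials, $\tilde\jmath$ is bijective. ∎

Formula (5.1) characterizes $\tilde\jmath$, so it is the map with this name in [BWW25].

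### 5.2. Characters

Choose the basis of Theorem 4.4 to consist of products $\mathsf u\,\mathsf h\,\mathsf n$. Here $\mathsf n$ is a cap diagram with dots on its caps, $\mathsf h$ is a dotted permutation diagram, and $\mathsf u$ is a cup diagram with dots on its cups. Propagating strings cross each other only in $\mathsf h$. Let $\mathcal J_n$ be the ideal of $\mathfrak U^\imath\mathbb 1_\lambda$ generated by the words of length less than $n$.

**Lemma 5.2.** *The ideal $\mathcal J_n$ is spanned over $\Gamma$ by the basis diagrams with fewer than $n$ propagating strings.*

*Proof.* Consider a product $(\mathsf u\mathsf h\mathsf n)(\mathsf u'\mathsf h'\mathsf n')$ through a word of length $m$, and use induction on $m$. If $\mathsf n$ or $\mathsf u'$ is not an identity, the product factors through a shorter word. Otherwise, expand $\mathsf h\mathsf h'$ in the basis. This gives basis diagrams with $m$ propagating strings, plus terms factoring through shorter words. ∎

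For $\alpha\in\mathbb N[I]$ of height $n$, let $B_\alpha$ be the direct sum of the $B_{\mathbf j}\mathbb 1_\lambda$ of content $\alpha$. Put $H_\alpha=\operatorname{End}(B_\alpha)/\mathcal J_n$. This algebra satisfies the quiver Hecke relations and has the diagrams $\mathsf h$ as a $\Gamma$-basis. So it is a quiver Hecke algebra over $\Gamma$.

By [KL09, KL11], the Grothendieck group of finitely generated graded projective right $H_\alpha$-modules is the $\alpha$-component of $\mathbf f_{\mathbb Z}$, with $[1_{\mathbf j}H_\alpha]=\theta_{\mathbf j}$. (Reduction modulo $\Gamma_{>0}$ does not change this group.) Let $Y_b$, for $b\in\mathbf B=\bigsqcup_\alpha\mathbf B_\alpha$, be the indecomposable projectives, normalized to have self-dual heads. Their classes $\theta_b$ form the *orthodox basis*.

For an object $C$ of $\operatorname{Kar}(\mathfrak U^\imath_q)\mathbb 1_\lambda$, put $W_\alpha(C)=\operatorname{Hom}(B_\alpha,C)/\mathcal J_n$. By Lemma 5.2,
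$$W_\alpha(B_{\mathbf i}\mathbb 1_\lambda)\cong\bigoplus_{\mathsf u:B_{\mathbf j}\to B_{\mathbf i}}q^{\deg\mathsf u}\,1_{\mathbf j}H_\alpha, \tag{5.2}$$
where $\mathsf u$ runs over the dotted cup diagrams whose bottom word $\mathbf j$ has content $\alpha$. So each $W_\alpha(C)$ is a direct sum of the $Y_b$ with multiplicities in $\mathbb N((q))$. Define
$$\operatorname{ch}[C]=\sum_\alpha[W_\alpha(C)]\in\mathbf f_{\mathbb Z}\otimes_{\mathbb Z[q,q^{-1}]}\mathbb Z((q)).$$

**Lemma 5.3.** *For every word $\mathbf i$, we have $\operatorname{ch}[B_{\mathbf i}\mathbb 1_\lambda]=\tilde\jmath(b_{\mathbf i}1_\lambda)$.*

*Proof.* We check the recursion (5.1) using (5.2). Let $\mu$ label the region to the left of $B_{\mathbf i}\mathbb 1_\lambda$. Consider the cup diagrams with top word $i\mathbf i$. Those in which the first string is propagating contribute $\theta_i\operatorname{ch}[B_{\mathbf i}\mathbb 1_\lambda]$.

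Each other diagram arises uniquely from a cup diagram with top word $\mathbf i$. One chooses a bottom point of color $\tau i$, bends it around to the top left, and adds dots. The new crossings and dots give ${}_{\tau i}\tilde R$. The new cup has degree
$$d_i\big(1+\varsigma_{\tau i}-(\mu-\alpha_i)_{\tau i}\big)=d_i(\mu_i-\varsigma_i-1).$$
This is (5.1). ∎

**Lemma 5.4.** *Up to shift, the indecomposable objects of $\operatorname{Kar}(\mathfrak U^\imath_q)\mathbb 1_\lambda$ may be labelled $B_b\mathbb 1_\lambda$, for $b\in\mathbf B$, so that $\operatorname{ch}[B_b\mathbb 1_\lambda]=\theta_b$ plus terms of smaller height.*

*Proof.* Let $C$ be indecomposable. Choose $\alpha$ of minimal height $n$ such that $C$ is a summand of a shift of $B_\alpha$. Since $\operatorname{End}(C)_0$ is local, minimality gives $\operatorname{id}_C\notin\mathcal J_n$. So $W_\alpha(C)$ is an indecomposable projective. Also $W_\beta(C)=0$ for every other $\beta$ of height at least $n$.

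Every $Y_b$ arises in this way, by decomposing $B_\alpha$. If two indecomposables give isomorphic modules, lift a pair of inverse isomorphisms. Their composites are units in local rings, so the two objects are isomorphic. ∎

### 5.3. Divided powers and standard modules

Let $B_i^{(n)}\mathbb 1_\lambda$ be the summand of $q_i^{-\binom n2}B_i^n\mathbb 1_\lambda$ defined by the idempotent $x_1^{n-1}x_2^{n-2}\cdots x_{n-1}T_{w_0}$.

If $i\ne\tau i$, strings of color $i$ satisfy the nil-Hecke relations, so $[B_i^n\mathbb 1_\lambda]=[n]_{q_i}^!\,[B_i^{(n)}\mathbb 1_\lambda]$. If $i=\tau i$, they satisfy the relations of the nil-Brauer category, with parameter $t\equiv h_i(\hat\lambda)\pmod 2$. By [BWW23, Th. A and Th. 4.21], in that category
$$B\,B^{(n)}\cong(B^{(n+1)})^{\oplus[n+1]}\oplus(B^{(n-1)})^{\oplus\delta_{n\equiv t}[n]}.$$
This is the recursion (2.1). The resulting identity of classes can be tested on characters, so it is insensitive to extending the field.

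By a *module* we mean a graded contravariant functor on $\mathfrak U^\imath\mathbb 1_\lambda$. These are the left modules over the algebra $\mathrm H^\lambda$ of [BWW25]. Let $\alpha$ have height $n$, and let $Y$ be a direct sum of the $Y_b$, $b\in\mathbf B_\alpha$, with multiplicities in $\mathbb N((q))$. Its *standardization* is
$$\Delta(Y)=Y\otimes_{H_\alpha}\big(\operatorname{Hom}(-,B_\alpha)/\mathcal J_n\big).$$
Let $K_0^\Delta$ be the Grothendieck group of modules with a finite filtration by such modules.

The module $\Delta(Y)$ is projective among the modules that vanish on words of length less than $n$. So any such filtration can be sorted by increasing height. Its steps are then intrinsic: they are the submodules generated by the words of length at most $n$. It follows that multiplicities are well defined and additive. Hence $\Delta$ induces an isomorphism $\mathbf f_{\mathbb Z}\otimes\mathbb Z((q))\cong K_0^\Delta$.

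### 5.4. Main theorem

**Theorem 5.5.** *Assume that $\Bbbk_0$ is a field.*

1. *There is a unique isomorphism of locally unital $\mathbb Z[q,q^{-1}]$-algebras*
$$\mathtt I:\dot{\mathrm U}^\imath_{\mathbb Z}\to K_0(\operatorname{Kar}(\mathfrak U_q^\imath))$$
*with $b_i1_\lambda\mapsto[B_i\mathbb 1_\lambda]$. It sends each monomial in the $b_i^{(n)}$ to the corresponding monomial in the $B_i^{(n)}$. The elements $\mathtt I^{-1}[B_b\mathbb 1_\lambda]$ form a basis, the iorthodox basis.*

2. *For each $\lambda$, there is a unique $\mathbb Z((q))$-linear isomorphism*
$$\tilde{\mathtt J}:\dot{\mathrm U}^\imath_{\mathbb Z}1_\lambda\otimes\mathbb Z((q))\to K_0^\Delta$$
*with $\mathtt I^{-1}[C]\mapsto[\operatorname{Hom}(-,C)]$ for all objects $C$. It sends $\tilde\jmath^{-1}[Y]$ to $[\Delta(Y)]$. In particular, the elements $\tilde\jmath^{-1}(\theta_b)$ form a basis, the standardized orthodox basis, which corresponds to the standard modules $\Delta(Y_b)$.*

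*Proof.* (1) By Lemma 5.4, $K_0$ is free on the classes $[B_b\mathbb 1_\lambda]$, and for each $\lambda$ the map $\operatorname{ch}$ is injective over $\mathbb Q((q))$. By Lemmas 5.1 and 5.3, the elements $b_{\mathbf i}1_\lambda$ and the classes $[B_{\mathbf i}\mathbb 1_\lambda]$ therefore satisfy exactly the same linear relations over $\mathbb Q(q)$.

So $b_{\mathbf i}1_\lambda\mapsto[B_{\mathbf i}\mathbb 1_\lambda]$ defines an injective algebra homomorphism $\dot{\mathrm U}^\imath\to K_0\otimes\mathbb Q(q)$. By §5.3, it sends $b_i^{(n)}1_\lambda$ to $[B_i^{(n)}\mathbb 1_\lambda]$. Hence it restricts to an injection $\mathtt I$ on integral forms, and $\operatorname{ch}\circ\mathtt I=\tilde\jmath$.

For surjectivity, write $\theta_b$ as a $\mathbb Z[q,q^{-1}]$-linear combination of divided power monomials. Subtract the corresponding combination of monomials in the $B_i^{(n)}$ from $[B_b\mathbb 1_\lambda]$. The result has character of smaller height. By Lemma 5.4, it is a combination of indecomposables of smaller height, and we conclude by induction. Uniqueness is clear.

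(2) By (1) and Lemma 5.4, $\tilde\jmath=\operatorname{ch}\circ\mathtt I$ is unitriangular with respect to the iorthodox and orthodox bases. So it becomes an isomorphism over $\mathbb Z((q))$. Define $\tilde{\mathtt J}=\Delta\circ\tilde\jmath$.

Composition gives a map
$$\bigoplus_{\operatorname{ht}\alpha=n}\Delta(W_\alpha(C))\to\mathcal J_{n+1}(-,C)/\mathcal J_n(-,C).$$
When $C$ is a word, this is an isomorphism by Lemma 5.2 and (5.2). It is therefore an isomorphism for every $C$. Thus
$$[\operatorname{Hom}(-,C)]=\Delta(\operatorname{ch}[C])=\tilde{\mathtt J}(\mathtt I^{-1}[C]).$$
This property determines $\tilde{\mathtt J}$, because the elements $\mathtt I^{-1}[C]$ span. ∎
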